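\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Distinct multiples in longer intervals]{Matching integers to distinct multiples in longer intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_c(m)$ be the number of elements of an arbitrary set $A$ of $m$ positive integers that can always be matched to distinct multiples in an open interval of length $c\max A$. Van Doorn, Li and Tang showed that $f_c(m)=\min(m,\lceil 2\sqrt m\,\rceil)$ for $2\le c<3$. We consider longer intervals and prove that
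$$
f_c(m)\ge\min\bigl(m,\ c^{3/2-o(1)}\sqrt m\bigr)
$$
as $c\to\infty$, uniformly in $m$. In particular $f_c(m)=m$ as soon as $c\ge m^{1/3+o(1)}$. Erd\H{o}s and Sur\'anyi obtained this conclusion with the exponent $1/2$, and work of Katz and Tao gives $0.4030\ldots$. For large $c$ we also prove $f_c(m)\ge\min(m,(c^2m)^{0.5877})$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given a real number $c\ge2$ and a positive integer $m$, we write $f_c(m)$ for the largest $r$ such that the following holds. For every set
\[
A=\{a_1<a_2<\cdots<a_m\}
\]
of positive integers and every open interval $I$ of length $ca_m$, one can choose $r$ elements of $A$ and assign to each of them a multiple in $I$, with no integer used twice.

Van Doorn, Li and Tang \cite{DLT} recently solved Erd\H{o}s Problem \#650 on Bloom's website \cite{Bloom} by proving
\begin{equation}\label{eq:DLT}
f_c(m)=\min\bigl(m,\lceil2\sqrt m\,\rceil\bigr)\qquad(2\le c<3).
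\end{equation}
They leave open what happens for $c\ge3$. The question goes back to Erd\H{o}s and Sur\'anyi \cite{ES}, who asked how long the interval has to be before all of $A$ can be matched. If $g(m)$ is the least integer $c\ge2$ with $f_c(m)=m$, then they showed $g(m)\ll\sqrt m$, and estimating $g(m)$ is Problem \#709 in \cite{Bloom}.

The best general lower bound for large $c$ that we know of comes from an inequality of Katz and Tao \cite{KT02}, stated as Lemma \ref{lem:KT} below. Let $\alpha_0=1.67513\ldots$ be the largest root of $\alpha^3-4\alpha+2$. Cutting $I$ into pieces of length $O(a_m)$ and applying their inequality in each piece shows, for $\alpha>\alpha_0$ and $c$ large in terms of $\alpha$, that
\begin{equation}\label{eq:old}
f_c(m)\ge\min\bigl(m,\ \delta_\alpha\,c\,m^{1/\alpha}\bigr)
\end{equation}
with $\delta_\alpha>0$. This gives $g(m)\ll m^{0.4031}$. More is known for the particular set $A=\{1,\dots,m\}$, which was studied by Erd\H{o}s and Pomerance \cite{EP}. For this set Chen and Korsky \cite{CK} showed that an interval of length
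\begin{equation}\label{eq:CK}
m^{4/3}\exp\bigl(O(\log m/\log\log m)\bigr)
\end{equation}
is enough for a complete matching.\footnote{We were not able to check \eqref{eq:CK} against the full text of \cite{CK}, or to compare proofs in detail. No result from that paper is used below.}

In this paper we show that the coefficient $2$ in \eqref{eq:DLT} grows at least like $c^{3/2-o(1)}$, with no restriction on $A$. It follows that $g(m)\le m^{1/3+o(1)}$. Our error term is small enough to improve on \eqref{eq:CK} even for $A=\{1,\dots,m\}$.

These bounds are not claimed to be optimal, and a complete answer for $c\ge3$ would have to settle well-known open problems. Ruzsa \cite{Ruzsa} showed that $f_c(m)$ is at most a power of $m$ with exponent below $1$ when $c$ is fixed and $m$ is large. Green and Ruzsa \cite[Proposition 4.1]{GR} then tied the true exponent to the arithmetic Kakeya conjecture. Already for $c=3$ this exponent is unknown. It is at least $6/11$ by \cite{KT99}, with a small improvement in \cite{Farnamfar}, and at most $\log4/\log12$ by \cite{Shin,Zong}. We do not improve the exponent of $m$ for any fixed $c$. Likewise, one would like to prove $g(m)=m^{o(1)}$. By the same proposition and an observation of Bourgain (see \cite[Section 1]{GR}), that would imply the Kakeya conjecture for upper Minkowski dimension in every $\mathbb R^d$.

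As in \cite{DLT}, we view the problem as one about the bipartite graph in which $a\in A$ is joined to its multiples in $I$. The neighbourhood $\Gamma(S)$ of a set $S\subseteq A$ contains an arithmetic progression of length about $c$ and difference $a$ for each $a\in S$. Our task is therefore to bound from below the size of a union of progressions with distinct differences.

\subsection{Earlier ideas and the new ingredient}

The use of Hall's theorem follows \cite{DLT,EP}. The exponent $1/3$, obtained from an estimate for unions of progressions, is due to Chen and Korsky in the setting of \eqref{eq:CK}. We claim no priority for the counting argument in Section \ref{sec:first} that produces this exponent. The argument in Section \ref{sec:second} adapts the iteration of Katz and Tao \cite{KT02}.

Both arguments need to know that a difference of two points in the union can rarely be written as $ta$, with $a\in A$ and $t<c$, in many ways. For small $a_m$ this follows from the divisor bound, which is what \cite{CK} uses. For general $A$ the divisor bound says nothing: if $A$ contains $Q/t$ for all integers $1\le t<c$, then $Q$ has the largest possible number of representations. Our main new ingredient is Proposition \ref{prop:sub}. It says that every family of progressions has a subfamily that overlaps almost as heavily, and in which a good proportion of the terms are well distributed modulo all integers below $c$ without small prime factors. We find this subfamily by maximizing a weighted count, in the spirit of hypergraph Lagrangians and of the standard way of finding an expander inside a graph.

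\subsection{Paper organization}

Section \ref{sec:statement} states our two lower bounds and reduces them to a theorem on unions of progressions. Section \ref{sec:sub} constructs the well-distributed subfamily. The two bounds are then proved in Sections \ref{sec:first} and \ref{sec:second}.

\section{Statement and deduction of our main results}\label{sec:statement}

Our first result extends the lower bound in \eqref{eq:DLT} to intervals of any length.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every real $c\ge3$ and every positive integer $m$,
\[
f_c(m)\ge\min\Bigl(m,\ c^{3/2}e^{-C\sqrt{\log c\log\log c}}\sqrt m\Bigr).
\]
\end{theorem}

For large $m$ and $c=m^{1/3}e^{C\sqrt{\log m\log\log m}}\le m$, the second term in the minimum is at least $m$. As $f_c(m)$ is non-decreasing in $c$, this determines it for all larger $c$ as well.

\begin{corollary}\label{cor:full}
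If $m$ is sufficiently large and $c\ge m^{1/3}e^{C\sqrt{\log m\log\log m}}$, then $f_c(m)=m$.
\end{corollary}

Our second result is stronger for shorter intervals. Put
\[
\theta_0:=\frac{2\alpha_0}{4\alpha_0-1}=0.58771\ldots.
\]

\begin{theorem}\label{thm:second}
Let $0<\theta<\theta_0$. If $c$ is sufficiently large in terms of $\theta$, then for every positive integer $m$,
\[
f_c(m)\ge\min\bigl(m,\ (c^2m)^\theta\bigr).
\]
\end{theorem}

\begin{remark}
Write $c=m^\lambda$. Together, the two theorems improve \eqref{eq:old} by a power of $m$ for every $\lambda\in[0.053,0.403]$. Theorem \ref{thm:second} is the stronger of the two for $\lambda\le0.27$.
\end{remark}

Both results follow from the next statement.

\begin{theorem}\label{thm:union}
Let $\cP$ be a family of $n$ arithmetic progressions in $\ZZ$, each with $k$ terms, whose differences are positive and distinct. Suppose that their union has $N<n$ elements.
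\begin{enumerate}
\item[(a)] If $k$ is sufficiently large, then $N\ge k^{3/2}e^{-C_1\sqrt{\log k\log\log k}}\sqrt n$, where $C_1$ is an absolute constant.
\item[(b)] If $0<\theta<\theta_0$ and $k$ is sufficiently large in terms of $\theta$, then $N\ge(k^2n)^\theta$.
\end{enumerate}
\end{theorem}

For the deduction we use the K\"onig--Ore formula (see \cite[Exercise 16.2.8(b)]{BM}).

\begin{lemma}\label{lem:hall}
In a finite bipartite graph with $A$ as one of its vertex classes, a largest matching has size $|A|-\max_{S\subseteq A}(|S|-|\Gamma(S)|)$.
\end{lemma}

Suppose that $|\Gamma(S)|\ge\min(|S|,\kappa|S|^\theta)$ for all $S\subseteq A$, where $\kappa>0$ and $0<\theta<1$. The function $\max(0,n-\kappa n^\theta)$ is non-decreasing in $n$, so Lemma \ref{lem:hall} provides a matching of size at least $\min(m,\kappa m^\theta)$.

Now $I$ contains $k:=\lceil c\rceil-1\ge c/2$ consecutive multiples of every $a\in A$. Whenever $|\Gamma(S)|<|S|$, we may therefore apply Theorem \ref{thm:union} with $n=|S|$ and $N\le|\Gamma(S)|$. Part (a) gives Theorem \ref{thm:main} for large $c$. For bounded $c$ that theorem follows from $f_c(m)\ge f_2(m)$ and \eqref{eq:DLT}, after increasing $C$. Part (b), applied with an exponent between $\theta$ and $\theta_0$, gives Theorem \ref{thm:second}.

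When $n$ is very large in terms of $k$, Theorem \ref{thm:union} is a consequence of the inequality of Katz and Tao \cite{KT02}.

\begin{lemma}\label{lem:KT}
For every $\alpha>\alpha_0$ there is an integer $L\ge2$ such that every finite set $E\subseteq\ZZ^2$ satisfies
\[
|\{e:(x,e)\in E\}|\ll_\alpha\max_{s\in\{2,\dots,L\}}|\{x+se:(x,e)\in E\}|^\alpha.
\]
\end{lemma}

\begin{remark}
The usual statement bounds the number of values of $u-v$ by the number of values of $u+rv$, for $r$ in a finite subset of $(\mathbb Q\cup\{\infty\})\setminus\{-1\}$; see \cite[Section 1]{GR}. Taking $u=x$ and $v=x+e$ gives the above with a finite set of rational $s$. Replacing $(x,e)$ by $(x+s_0e,qe)$, for suitable positive integers $s_0$ and $q$, then turns these $s$ into integers that are at least $2$.
\end{remark}

Indeed, Lemma \ref{lem:KT} with $\alpha=1.68$ gives $N\ge n^{0.595}$ once $k$ is large. If $n>k^{200}$, this exceeds both $k^{3/2}\sqrt n$ and $(k^2n)^{\theta_0}$. In the rest of the paper we may thus assume that $\cP$ is as in Theorem \ref{thm:union}, that $k$ is large, and that
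\begin{equation}\label{eq:range}
N<n\le k^{200}.
\end{equation}
We write $d_P$ for the difference of $P\in\cP$.

\section{A well-distributed subfamily}\label{sec:sub}

Let $0<\gamma\le1/2$ be a parameter, and define
\[
y:=100/\gamma,\qquad K:=(\log k)^{300/\gamma},\qquad W:=(1+\log n)N^{2\gamma}.
\]

\begin{proposition}\label{prop:sub}
There are a subfamily $\cP'\subseteq\cP$ of size $n'\ge1$ and a set $V\subseteq\ZZ$ such that, with $M:=n'NW/n$, the following hold.
\begin{enumerate}
\item[(i)] We have $|V|\le M$.
\item[(ii)] Every $P\in\cP'$ has at least $\gamma k$ terms in $V$.
\item[(iii)] For any positive integers $i,j\le y$, there are at most $KM^2$ triples $(u,u',P)\in V\times V\times\cP'$ such that $j(u-u')=itd_P$ for some integer $t$ with $0<|t|<k$.
\end{enumerate}
\end{proposition}

For later use we note that, as $n'\le n$ and $N<n$,
\begin{equation}\label{eq:M}
\frac{n'}{M}=\frac{n}{NW},\qquad M\le NW,\qquad M\le n'W.
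\end{equation}

\begin{proof}
Let $U$ be the union of the progressions and put $\eta:=1/(1-\gamma)\le1+2\gamma$. For a function $h:U\to[0,\infty)$ and $P\in\cP$, write
\[
h[P]:=\prod_{x\in P}h(x)^{\eta/k}.
\]
By compactness there is a probability distribution $\mu$ on $U$ that maximizes $\sum_P\mu[P]$. Call the maximum $\Lambda$. The uniform distribution shows that $\Lambda\ge nN^{-1-2\gamma}$. We define a probability distribution on $\cP$ by $\nu(P):=\mu[P]/\Lambda$, and write $\mathbb E$ for the expectation over $P$ with respect to $\nu$.

\begin{claim}\label{claim:weights}
For any set $T\subseteq\ZZ$, the proportions $s_P:=|P\cap T|/k$ satisfy
\begin{align}
\mathbb E\,s_P&=\mu(T),\label{eq:mean}\\
\mathbb E\,s_P(1-s_P)&\ge\gamma\,\mu(T)(1-\mu(T)),\label{eq:var}\\
\nu(\{P:P\subseteq T\})^{1-\gamma}&\le\mu(T).\label{eq:small}
\end{align}
\end{claim}

\begin{proof}
The expression $\sum_Ph[P]$ is homogeneous of degree $\eta$ in $h$. Applying the maximality of $\mu$ to the function $\mu h$, we find for every $h\ge0$ that
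\[
\mathbb E\,h[P]\le\Bigl(\sum_{x\in U}\mu(x)h(x)\Bigr)^\eta.
\]
Taking $h$ to be the indicator function of $T$ gives \eqref{eq:small}. Taking $h=e^\lambda$ on $T$ and $h=1$ elsewhere shows that
\[
\psi(\lambda):=\eta\log\bigl(1+\mu(T)(e^\lambda-1)\bigr)-\log\mathbb E\,e^{\eta\lambda s_P}\ge0
\]
for all real $\lambda$. As $\psi(0)=0$, we have $\psi'(0)=0$ and $\psi''(0)\ge0$. The former is \eqref{eq:mean}. The latter says that $\operatorname{Var}(s_P)\le(1-\gamma)\mu(T)(1-\mu(T))$. Since $\mathbb E\,s_P(1-s_P)=\mu(T)(1-\mu(T))-\operatorname{Var}(s_P)$, this gives \eqref{eq:var}.
\end{proof}

By \eqref{eq:mean}, the support of $\mu$ is the union of the progressions in the support of $\nu$. We will choose $V$ and $\cP'$ inside these supports, so all other points and progressions can be ignored.

Let $d$ be the greatest common divisor of the $d_P$ with $\nu(P)>0$. If $T$ is a residue class modulo $d$, then $s_P\in\{0,1\}$ for these $P$. Hence \eqref{eq:mean} and \eqref{eq:small} give $\mu(T)^{1-\gamma}\le\mu(T)$, so that $\mu(T)\in\{0,1\}$. Thus $\mu$ is supported on a single class modulo $d$. Translating this class to $0$ and dividing by $d$ affects neither Claim \ref{claim:weights} nor the conclusions (i)--(iii), so we may assume $d=1$.

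Call a positive integer \emph{rough} if all its prime factors exceed $y$, and let $\Omega(t)$ be the number of prime factors of $t$, counted with multiplicity.

\begin{claim}\label{claim:equi}
For every rough $t\le k$ and every $r\in\ZZ$,
\[
\mu(r+t\ZZ)\le\frac{2(3/\gamma)^{\Omega(t)}}{t}.
\]
\end{claim}

\begin{proof}
Fix $r$, and put $T_t:=r+t\ZZ$ and $\sigma_t:=\nu(\{P:P\subseteq T_t\})$. Suppose that $P$ meets $T_t$, and let $q=\gcd(d_P,t)$. Then $P\subseteq T_q$, and $P$ has at most $\lceil kq/t\rceil\le2kq/t$ terms in $T_t$. By \eqref{eq:mean} we therefore have
\begin{equation}\label{eq:rec}
\mu(T_t)\le\sigma_t+\tau_t,\qquad\text{where}\qquad\tau_t:=\frac2t\sum_{q\mid t,\ q<t}q\sigma_q.
\end{equation}

First consider a prime $p$ with $y<p\le k$, and take $T=T_p$. Every $s_P$ is either equal to $1$ or at most $2/p$, so that $s_P(1-s_P)\le\frac2p(1-s_P)$. As $d=1$, some $P$ in the support of $\nu$ has $s_P<1$, and so $\mu(T_p)<1$. We may thus cancel $1-\mu(T_p)$ in \eqref{eq:var}, which gives $\mu(T_p)\le2/(\gamma p)<1/50$. In particular,
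\begin{equation}\label{eq:base}
\sigma_t<1/50\qquad\text{for all rough $t$ with $1<t\le k$.}
\end{equation}

With $B:=2/\gamma$, we now prove by induction that $t\sigma_t\le B^{\Omega(t)}$ for all rough $t\le k$. This is clear for $t=1$, so let $t>1$ and write $\Omega=\Omega(t)$. Since $\sum_{q\mid t}B^{\Omega(q)}\le(B+1)^\Omega$, the induction hypothesis gives
\begin{equation}\label{eq:tau}
\tau_t\le\frac2t\bigl((B+1)^\Omega-B^\Omega\bigr).
\end{equation}
Assume for a contradiction that $\sigma_t>B^\Omega/t$. By \eqref{eq:small}, \eqref{eq:rec} and \eqref{eq:tau},
\begin{equation}\label{eq:chain}
\sigma_t^{-\gamma}\le1+\frac{\tau_t}{\sigma_t}\le2\Bigl(1+\frac1B\Bigr)^\Omega-1\le\Bigl(1+\frac1B\Bigr)^{2\Omega}\le e^{\gamma\Omega},
\end{equation}
so that $\sigma_t\ge e^{-\Omega}$. The first inequality in \eqref{eq:chain}, together with \eqref{eq:base}, now yields
\[
\tau_t\ge\sigma_t(\sigma_t^{-\gamma}-1)\ge\gamma\sigma_t\log(1/\sigma_t)\ge\gamma e^{-\Omega}.
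\]
On the other hand, $t>y^\Omega$ and $B+1\le3/\gamma$, so \eqref{eq:tau} gives
\[
\tau_t\le\frac{2\Omega(B+1)^{\Omega-1}}{y^\Omega}\le\gamma\,\Omega\Bigl(\frac3{100}\Bigr)^\Omega<\gamma e^{-\Omega}.
\]
This contradiction completes the induction. Finally, \eqref{eq:rec} and \eqref{eq:tau} give $\mu(T_t)\le2(B+1)^{\Omega(t)}/t$, which proves the claim.
\end{proof}

We can now choose $\cP'$ and $V$. Order the progressions so that $\nu(P_1)\ge\cdots\ge\nu(P_n)$. These weights sum to $1$, and $1+\frac12+\cdots+\frac1n\le1+\log n$, so there is an $n'$ with $\nu(P_{n'})\ge1/(n'(1+\log n))$. Put
\[
\cP':=\{P_1,\dots,P_{n'}\}\qquad\text{and}\qquad V:=\{x\in U:\mu(x)\ge1/M\}.
\]
Then $|V\cap T|\le M\mu(T)$ for every set $T$, which in particular gives (i).

For $P\in\cP'$ we have $1\ge\mu[P]=\Lambda\nu(P)\ge1/M$. If more than $(1-\gamma)k=k/\eta$ terms of $P$ were outside $V$, then $\mu[P]$ would be smaller than $1/M$. This proves (ii).

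For (iii), write $|t|=t_1t_2$, where $t_2$ is rough and $t_1$ has no prime factor exceeding $y$. The numbers $u,u',t_1,t_2$ determine $d_P$, and hence $P$. There are at most $(1+\log_2k)^y\le(\log k)^{200/\gamma}$ possibilities for $t_1$. As $t_2$ is coprime to $j$, it divides $u-u'$. By Claim \ref{claim:equi}, the number of possibilities for $(t_2,u,u')$ is therefore at most
\[
2M^2\sum_{\substack{t_2\le k\\ t_2\text{ rough}}}\frac{(3/\gamma)^{\Omega(t_2)}}{t_2}
\le2M^2\prod_{y<p\le k}\Bigl(1-\frac3{\gamma p}\Bigr)^{-1}
\le2M^2(\log k)^{8/\gamma},
\]
where we used $\sum_{p\le k}1/p\le2\log\log k$. Multiplying the two bounds proves (iii).
\end{proof}

\section{The first lower bound}\label{sec:first}

We keep the notation of Proposition \ref{prop:sub}. The plan is to find many short progressions inside $V$, and to compare their number with the bound in (iii). To make sure that the short progressions are distinct, we will use the following standard isoperimetric fact.

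\begin{lemma}\label{lem:primes}
A finite non-empty set $Y$ of positive integers contains at most $2|Y|\log_2|Y|$ pairs $\{u,pu\}$ with $p$ prime.
\end{lemma}

\begin{proof}
Regard these pairs as the edges of a graph. By deleting vertices one at a time, it suffices to find a vertex of degree at most $2\log_2|Y|$. This is trivial if $|Y|=1$. Otherwise, choose a prime $p$ for which the $p$-adic valuation is not constant on $Y$, and let $Y'$ be a smallest non-empty level set of this valuation. Then $|Y'|\le|Y|/2$, and the only possible neighbours of $u\in Y'$ outside $Y'$ are $pu$ and $u/p$. Induction, applied to $Y'$, gives the required vertex.
\end{proof}

Let $X$ be the set of points of $V$ that lie on at least $\gamma kn'/(2M)$ members of $\cP'$.

\begin{lemma}\label{lem:windows}
Let $J$ be a positive integer, and suppose that $J$ and $1/\gamma$ are at most $k^{1/4}$. Then there is a set $\cS$ of pairs of integers $(x,e)$ with
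\[
|\cS|\gg\frac{\gamma^2n'k^2}{J\log^2k}
\]
and the following properties. For each $(x,e)\in\cS$, the points $x,x+e,\dots,x+(J-1)e$ lie on a progression $P(e)\in\cP'$ that depends only on $e$, and at least $\gamma J/8$ of these points belong to $X$. Moreover, each $P\in\cP'$ equals $P(e)$ for at most $k$ values of $e$.
\end{lemma}

\begin{proof}
By (i) and (ii), at least $\gamma kn'/2$ pairs $(u,P)\in X\times\cP'$ satisfy $u\in P$. Let $\cQ$ be the set of primes up to $\gamma k/(8J)$, so that $|\cQ|\gg\gamma k/(J\log k)$. A \emph{window} of a pair $(P,p)\in\cP'\times\cQ$ is a $J$-term progression of difference $pd_P$ that is contained in $P$. We call it \emph{rich} if at least $\gamma J/8$ of its terms are in $X$.

Each pair $(P,p)$ has at most $k$ windows, and all but at most $2Jp\le\gamma k/4$ terms of $P$ lie in exactly $J$ of them. Summed over all pairs, the windows therefore contain at least $\gamma Jkn'|\cQ|/4$ points of $X$, counted with multiplicity. Windows that are not rich account for at most $\gamma Jkn'|\cQ|/8$ of these. Hence the pairs have at least $\gamma kn'|\cQ|/8$ rich windows in total.

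Put $R:=4\log_2(nk)\ll\log k$. Let $Z$ be the set of integers that equal $pd_P$ for at least $R$ pairs $(P,p)$, and let $H$ be the number of pairs with $pd_P\in Z$. Then $|Z|\le H/R$. The set $Z\cup\{d_P:P\in\cP'\}$ has at most $nk$ elements, so Lemma \ref{lem:primes} gives
\[
H\le\frac R2\bigl(n'+|Z|\bigr)\le\frac{Rn'}2+\frac H2.
\]
Thus $H\le Rn'$. We discard these $H$ pairs, and lose at most $Rn'k\le\gamma kn'|\cQ|/16$ windows, as $k$ is large.

For each remaining value $e=pd_P$, we keep only one pair $(P,p)$ with the largest number of rich windows, and set $P(e):=P$. At least $\gamma kn'|\cQ|/(16R)$ rich windows survive. Their first terms and differences form the required set $\cS$.
\end{proof}

Next, let $0<i<j\le y$ be integers, and let $\cT$ be any set of pairs $(x,e)$ with $x+ie\in V$ and $x+je\in V$. For $P\in\cP'$ we define a bipartite graph $G_P$ on a left and a right copy of $V$. For every $(x,e)\in\cT$ with $x\in P$, it has an edge from $x+ie$ on the left to $x+je$ on the right. Different pairs $(x,e)$ give different edges. We call an edge \emph{isolated} if both its endpoints have degree $1$.

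\begin{lemma}\label{lem:edges}
The graphs $G_P$ with $P\in\cP'$ together have at most $2KM^2$ edges that are not isolated.
\end{lemma}

\begin{proof}
Let $D_P$ be the number of ordered pairs of distinct vertices of $G_P$ with a common neighbour. A vertex $u$ of positive degree is the first entry of at least
\[
\max_{w\sim u}(\deg w-1)\ge\sum_{w\sim u}\frac{\deg w-1}{\deg u}
\]
such pairs. When we sum over $u$, an edge whose endpoints have degrees $a\ge b$ contributes $(a-1)/b+(b-1)/a$. This is at least $1$ if $a>b$, and also if $a=b\ge2$. Hence $G_P$ has at most $D_P$ edges that are not isolated.

An edge from $u$ on the left to $w$ on the right satisfies $ju-iw=(j-i)x$ with $x\in P$. Two distinct left vertices $u,u'$ with a common neighbour therefore satisfy $j(u-u')=(j-i)td_P$ with $0<|t|<k$. Similarly, two distinct right vertices $w,w'$ with a common neighbour satisfy $i(w-w')=(j-i)td_P$ with $0<|t|<k$. Applying (iii) twice gives $\sum_PD_P\le2KM^2$.
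\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:union}(a)]
Take
\[
\gamma:=\sqrt{\frac{\log\log k}{\log k}}\qquad\text{and}\qquad J:=\lceil24/\gamma\rceil\le y.
\]
By \eqref{eq:range}, both $K$ and $W$ are at most $\exp(O(\sqrt{\log k\log\log k}))$.

Every pair in the set $\cS$ of Lemma \ref{lem:windows} gives a $J$-term progression with at least three terms in $X$. Some triple of positions works for at least $|\cS|/J^3$ of the pairs. Moving $x$ to the first of these positions, we obtain integers $0<i<j<J$ and a set $\cT$ of pairs $(x,e)$ with
\[
x,\ x+ie,\ x+je\in X\qquad\text{and}\qquad|\cT|\gg\frac{\gamma^6n'k^2}{\log^2k}.
\]

We count the edges of the corresponding graphs $G_P$ in two ways. As $x\in X$, each pair in $\cT$ gives an edge in at least $\gamma kn'/(2M)$ of the graphs. On the other hand, each graph has at most $|V|\le M$ isolated edges. By Lemma \ref{lem:edges} and \eqref{eq:M} we get
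\[
\frac{\gamma^7k^3(n')^2}{M\log^2k}\ll n'M+2KM^2\le3KWn'M.
\]
Dividing by $n'$ and using \eqref{eq:M} once more, we arrive at
\[
k^3n\ll\gamma^{-7}KW^3(\log k)^2N^2\le N^2\exp\bigl(O(\sqrt{\log k\log\log k})\bigr).
\]
Taking square roots finishes the proof.
\end{proof}

\section{The second lower bound}\label{sec:second}

In Section \ref{sec:first} we bounded the number of isolated edges trivially. We now use the fact that an isolated edge can be recovered from one of its endpoints, in combination with Lemma \ref{lem:KT}.

\begin{proof}[Proof of Theorem \ref{thm:union}(b)]
Choose $\alpha>\alpha_0$ such that $\theta_1:=2\alpha/(4\alpha-1)$ exceeds $\theta$, and note that $\theta_1<\theta_0<3/5$. Put $\delta:=\theta_1-\theta$ and $\gamma:=\delta/2000$. Let $L$ be as in Lemma \ref{lem:KT}, and put $Q:=L!$. In this proof, implied constants may depend on all these parameters.

By Szemer\'edi's theorem \cite{Szemeredi}, there is a $J$ such that every subset of $\{0,\dots,J-1\}$ with at least $\gamma J/8$ elements contains a progression $a,a+b,\dots,a+LQb$ with $b\ge1$. We apply Lemma \ref{lem:windows} with this $J$. For at least $|\cS|/J^2$ pairs $(x,e)\in\cS$, the positions of the terms in $X$ contain one and the same such progression. Replacing each of these pairs by $(x+ae,Qbe)$, we obtain a set $\cT$ with
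\begin{equation}\label{eq:Tsize}
|\cT|\gg\frac{n'k^2}{\log^2k},
\end{equation}
such that every $(x,e)\in\cT$ satisfies
\begin{equation}\label{eq:inV}
x+se\in V\qquad\text{for all }s\in Q^{-1}\ZZ\cap[0,L].
\end{equation}
After relabelling, it is still true that $x$ lies on a progression $P(e)\in\cP'$ that depends only on $e$, and that each progression arises from at most $k$ values of $e$. Let the graphs $G_P$ be defined from $\cT$ with $i=1$ and $j=2$.

An \emph{angle} is a triple $(x,e,e')$ for which $(x,e)$ and $(x,e')$ both belong to $\cT$. As $x\in V$, the Cauchy--Schwarz inequality shows that there are at least $|\cT|^2/M$ angles. Since $x\in P(e)$, the pair $(x,e')$ gives an edge of $G_{P(e)}$, and we call the angle \emph{good} if this edge is isolated. An angle is determined by $P(e)$, this edge and $e$. By Lemma \ref{lem:edges}, at most $2kKM^2$ angles are therefore not good.

For $z\in\ZZ$, let $\mathcal A_z$ be the set of good angles with $x+e+e'=z$. We claim that an element of $\mathcal A_z$ is determined by $e$. Indeed, $z-e=x+e'$ is the left endpoint of an isolated edge of $G_{P(e)}$, so it determines that edge, and with it $x$ and $e'$. As $z-e\in V$, we also see that $|\mathcal A_z|\le M$. Writing
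\[
Y_s(z):=\{x+se:(x,e,e')\in\mathcal A_z\},
\]
we deduce from Lemma \ref{lem:KT} that
\begin{equation}\label{eq:fibre}
|\mathcal A_z|\le M^{1-1/\alpha}|\mathcal A_z|^{1/\alpha}\ll M^{1-1/\alpha}\sum_{s=2}^L|Y_s(z)|.
\end{equation}

For $2\le s\le L$ and $(x,e,e')\in\mathcal A_z$ we have the identity
\[
sz=(x+se)+(s-1)\Bigl(x+\frac s{s-1}e'\Bigr).
\]
Both $x+se$ and $x+\frac s{s-1}e'$ lie in $V$, by \eqref{eq:inV}. Hence the map $(z,u)\mapsto(u,(sz-u)/(s-1))$ sends the pairs with $u\in Y_s(z)$ injectively into $V\times V$, so that $\sum_z|Y_s(z)|\le M^2$. Summing \eqref{eq:fibre} over $z$ and adding the angles that are not good, we obtain
\[
\frac{|\cT|^2}M\ll kKM^2+M^{3-1/\alpha}.
\]
By \eqref{eq:Tsize} and \eqref{eq:M}, this implies
\[
k^4n^2\ll KW^4(\log k)^4\bigl(kN^3+N^{4-1/\alpha}\bigr).
\]
Here $K$ is a fixed power of $\log k$, while $W^4\ll k^{1600\gamma}(\log k)^4$ by \eqref{eq:range}. For large $k$ we thus have
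\[
k^{4-\delta}n^2\le\max\bigl(kN^3,\ N^{4-1/\alpha}\bigr).
\]

If the first term is the larger one, then $N<n$ gives $N^5\ge N^6/n\ge k^{6-2\delta}n^3$, and so $N\ge k^{-\delta}(k^2n)^{3/5}$. If the second term is the larger one, then $N\ge k^{-\delta}(k^2n)^{\theta_1}$. As $\theta+\delta=\theta_1<3/5$, we conclude in both cases that $N\ge(k^2n)^\theta$.
\end{proof}

\end{document}
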